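# Universally consistent nearest neighbour weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted nearest neighbour estimate attaches a prescribed weight to the response of the $i$th closest observation. The weights that make it consistent for every distribution have been characterised only when they are nonnegative and nonincreasing in $i$. We give a necessary and sufficient condition, valid for arbitrary real weights, for universal consistency in the sense of Stone (1977). The condition is explicit and is the same for every dimension and norm. For classification, and for $L^p$-consistency with a single $p>1$, we solve the same problem for probability weights that change direction a bounded number of times; the answer differs for every $p$. The two conditions familiar from the monotone case characterise consistency of the classifier when the features have a density, but do not suffice on a Cantor set. Finally, we construct a classifier that is universally consistent on the line and in no higher dimension.

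*AMS subject classifications:* 62G08, 62G20, 62H30.

*Key words:* Classification, nearest neighbours, negative weights, Stone's theorem, universal consistency.

## 1. Introduction

A basic requirement of a nonparametric method is that it should eventually give the right answer, whatever the distribution of the data. Stone (1977) showed that this is achievable in regression and classification. His main example was the weighted nearest neighbour estimate
$$
\hat m_n(x)=\sum_{i=1}^n w_{ni}Y_{(i)},\tag{1.1}
$$
where $(X_{(i)},Y_{(i)})$ is the observation whose feature vector is $i$th closest to $x$. For nonnegative, nonincreasing weights summing to one, he proved universal consistency under two conditions: the largest weight tends to zero, and asymptotically all the weight falls on $o(n)$ neighbours.

Monotonicity enters through the *domination inequality*
$$
\mathbb E\sum_{i=1}^n|w_{ni}|f(X_{(i)})\le C\,\mathbb Ef(X),\qquad f\ge0,\tag{1.2}
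$$
in which neighbours are taken of an independent test point $X$. Stone's geometric argument bounds the number of points that have a given point *among* their $k$ nearest neighbours. It therefore covers weights dominated by a nonincreasing sequence of bounded sum, and leaves all other weights undecided.

Our first aim is to decide every case. Theorem 1 finds the best constant in (1.2), up to a factor depending only on the dimension. One averages $|w_{ni}|$ over blocks of about $\sqrt i$ consecutive ranks, and sums the least nonincreasing majorant of the result. Theorem 2 turns this into a necessary and sufficient condition for universal consistency, with no assumption on the signs or shape of the weights.

Stone's definition admits every integrable response. In Section 3 we consider classification, and responses with a finite $p$th moment for a given $p>1$. We find conditions that are necessary for all probability weights, and sufficient when the weights have boundedly many monotone runs. As examples of the two sets of results, a vote among neighbours $\ell+1,\dots,\ell+k$ is universally consistent precisely when $\ell=O(k)$, and a vote among neighbours $r,2r,\dots,kr$ precisely when $r=O(k)$. Thus Stone's two conditions do not suffice without monotonicity. We show that they do suffice for classification when the features have a density.

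For completely general weights we do not obtain a criterion for classification. Section 4 shows that any such criterion must depend on the dimension. All proofs are in the Appendix.

Rank weights go back to Royall (1966), and are treated in the books of Devroye, Györfi and Lugosi (1996) and Biau and Devroye (2015). Chapter 10 of the latter characterises universal consistency for nonincreasing probability weights; this is the closest result to ours that we know. Devroye (1982) studies pointwise convergence. Negative weights have been used to reduce bias [Samworth (2012), Demirkaya et al. (2024)], and neighbourhoods that keep every $r$th neighbour appear in graph neural networks [Li et al. (2019)].

Much recent work keeps the weights uniform and generalises the feature space instead [Cérou and Guyader (2006), Collins, Kumari and Pestov (2020)]. In that setting, Györfi et al. (2026) analyse regression through the density of a randomly selected neighbour, a device that we also use.

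## 2. Main results

Fix $d\ge1$ and a norm $\|\cdot\|$ on $\mathbb R^d$, with closed balls $B(x,r)$. The training pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ are independent copies of a test pair $(X,Y)$ in $\mathbb R^d\times\mathbb R$. We call the law $\mu$ of $X$ the *design*, and put $m(x)=\mathbb E(Y\mid X=x)$. In (1.1) the weights are deterministic real numbers, and distance ties are broken by index.

The weights are *universally $L^p$-consistent* if $\mathbb E|\hat m_n(X)-m(X)|^p\to0$ whenever $\mathbb E|Y|^p<\infty$. They are *universally consistent in Stone's sense* if this holds for every $p\in[1,\infty)$.

For $n\ge2$, let $s=\lfloor\sqrt{n/2}\rfloor$. Divide $\{1,\dots,n\}$ into *blocks* of consecutive ranks by cutting after $j^2$ and after $n-j^2$, for $j=1,\dots,s-1$. The block lengths are $1,3,\dots,2s-3$ from either end, and the middle block has length between $4s-2$ and $8s$. Hence every block $I$ satisfies
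$$
\rho_i\le|I|\le12\rho_i\quad(i\in I),\qquad\text{where }\rho_i^2=\min(i,n+1-i).\tag{2.1}
$$
In particular, $\max I\le13\min I$. Let $\bar w_{ni}$ be the average of $|w_{nj}|$ over the block containing $i$, and define
$$
\Omega_n=\sum_{i=1}^n\max_{j\ge i}\bar w_{nj}.
$$

**Theorem 1.** *Let $C_n$ be the smallest constant for which (1.2) holds for every design and every Borel $f\ge0$. Then*
$$
\frac{\Omega_n}{520}\le C_n\le54(7^d+1)\,\Omega_n .
$$

The two operations in $\Omega_n$ have different origins. The rank of a fixed point fluctuates by about $\rho_i$ from sample to sample, which averages the weights within a block. The maximum over $j\ge i$ arises because a design can make a whole cluster of test points see the same location at whichever later rank carries most weight.

We will use the following conditions.

- **(W.1)** $\max_i|w_{ni}|\to0$.
- **(W.2)** $\sum_{i\le tn}w_{ni}\to1$ for every $t\in(0,1]$.
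- **(W.3)** $\sup_n\Omega_n<\infty$.

**Theorem 2.** *For arbitrary real weights, the following are equivalent:*

(a) *the weights are universally consistent in Stone's sense;*

(b) *the weights are universally $L^1$-consistent;*

(c) *conditions* (W.1), (W.2) *and* (W.3) *hold.*

Nonincreasing probability weights have $\Omega_n=1$, so we recover the classical result. The block averages cannot be omitted from (W.3). For equal weights on the ranks $k,2k,\dots,k^2$, the unaveraged sum equals $k$, yet Corollary 4 below shows that these weights are universally consistent if $k\to\infty$ and $k^2/n\to0$.

Condition (W.2) allows cancellation. Adding $(-1)^i/n$ to $w_{ni}$ preserves all three conditions, although distant observations then carry a nonvanishing absolute weight.

## 3. Classification and higher moments

In this section and the next we consider *probability weights*, meaning that $w_{ni}\ge0$ and $\sum_iw_{ni}=1$. For labels in $\{0,1\}$, the associated classifier is $\hat C_n(x)=\mathbb 1\{\hat m_n(x)\ge1/2\}$. It is *consistent* if its probability of error converges to the Bayes risk.

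The relevant quantity is now $i\bar w_{ni}$, the weight per unit of $\log i$. For $p\in(1,\infty)$, consider:

- **(W.4)($p$)** $\sup_n\sum_i\bar w_{ni}\,(i\bar w_{ni})^{1/(p-1)}<\infty$.
- **(W.4)($\infty$)** $\lim_{M\to\infty}\limsup_n\sum_i\bar w_{ni}\mathbb 1\{i\bar w_{ni}>M\}=0$.
- **(W.5)** There is a $J$ such that, for every $n$, the ranks can be divided into at most $J$ intervals on each of which $w_{ni}$ is monotone in $i$.

**Theorem 3.** *Consider probability weights, and let $p\in(1,\infty)$.*

(a) *If $\hat C_n$ is universally consistent, then* (W.1), (W.2) *and* (W.4)($\infty$) *hold.*

(b) *If the weights are universally $L^p$-consistent, then* (W.1), (W.2) *and* (W.4)($p$) *hold.*

(c) *Under* (W.5), *the converses of* (a) *and* (b) *hold.*

**Corollary 4.** *Let $k=k_n\to\infty$, and suppose in each case that the largest rank used is $o(n)$.*

(a) *Give weight $1/k$ to the ranks $\ell+1,\dots,\ell+k$. Then $\hat C_n$ is universally consistent if and only if $\ell=O(k)$.*

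(b) *Give weight $1/k$ to the ranks $r,2r,\dots,kr$. Then $\hat C_n$ is universally consistent if and only if $r=O(k)$.*

*In both cases, the same condition characterises universal $L^p$-consistency for each $p\ge1$.*

(c) *Fix $\alpha>0$. Give weight $(1-k^{-\alpha})/k$ to the ranks $1,\dots,k$, and an additional $k^{-\alpha}$ to rank $k$. Then $\hat C_n$ is universally consistent, and the weights are universally $L^p$-consistent if and only if $2\alpha p\ge1$.*

Part (c) shows that these notions of consistency, which coincide for monotone weights, are all distinct in general.

The design that forces (W.4)($\infty$) is a Cantor distribution. Some such singularity is needed.

**Theorem 5.** *For probability weights, $\hat C_n$ is consistent for every distribution in which $X$ has a Lebesgue density if and only if* (W.1) *and* (W.2) *hold.*

No continuity or boundedness of the density is assumed, and $m$ need only be measurable.

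## 4. Dependence on the dimension

None of the criteria above involves $d$. Without (W.5), this feature is lost for classification.

**Theorem 6.** *There are probability weights for which $\hat C_n$ is universally consistent on $\mathbb R$, while for every $d\ge2$ and every norm on $\mathbb R^d$ there is a distribution with Bayes risk zero and*
$$
\lim_n\mathbb P\{\hat C_n(X)\ne Y\}\ge1/2 .
$$

The weights lie in narrow windows of ranks at many widely separated scales. On the line, an orthogonality argument shows that a set of small probability cannot fill the windows at most of these scales at once. In the plane, mass can be spread in a direction that barely affects distances, and one small set can fill them all.

In particular, the conditions in Theorem 3(a) are not sufficient in general. A characterisation without (W.5), for classification or for a single $p>1$, remains open.

## Appendix

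Throughout, $e$ denotes a unit vector, and $c,C$ denote positive constants that do not depend on $n$.

### Proof of Theorem 1

We express (1.2) through a polynomial $K_v$, and compare $C_n$ with the integral of its least nonincreasing majorant (steps 1–3). We then compare that integral with $\Omega_n$ (step 4). For any $v\in[0,\infty)^n$, write $\bar v_i$ (or $\bar v_I$) for its block averages, and $\Omega(v)$ for the analogue of $\Omega_n$. The theorem concerns $v_i=|w_{ni}|$.

*Step 1: ranks.* Break ties by independent uniform variables $Z_1,\dots,Z_n$. By exchangeability, this does not change the joint law of $X$ and the ordered sample. With $r=\|y-x\|$, put
$$
U(x,y,z)=\mu\{y':\|y'-x\|<r\}+z\,\mu\{y':\|y'-x\|=r\}.
$$
Given $X=x$, the variables $U_l=U(x,X_l,Z_l)$ are independent and uniform on $[0,1]$. Almost surely, their order statistic $U_{(i)}$ belongs to $X_{(i)}$. An observation with $U_l=u$ has rank $i$ with probability $p_i(u)=\mathbb P\{\mathrm{Bin}(n-1,u)=i-1\}$; compare the density of $X_{(i)}$ in the Appendix of Samworth (2012). Setting $K_v=n\sum_iv_ip_i$, we obtain, for Borel $h\ge0$,
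$$
\mathbb E\Big\{\sum_iv_ih(X_{(i)},U_{(i)})\Bigm|X=x\Big\}=\mathbb E\{K_v(U_1)h(X_1,U_1)\mid X=x\}.\tag{A.1}
$$
In particular $\int_0^1K_v=\sum_iv_i$, and
$$
\mathbb E\sum_iv_if(X_{(i)})=\int fD_v\,d\mu,\qquad D_v(y)=\int\!\!\int_0^1K_v(U(x,y,z))\,dz\,\mu(dx).\tag{A.2}
$$
Define
$$
S(v,a)=\int_0^a\max_{[u,a]}K_v\,du,\qquad S(v)=S(v,1).
$$

*Step 2: we show that $D_v\le(7^d+1)S(v)$.* This is the cone argument of Stone (1977), in the form for measures given by Devroye and Györfi (1985). Cover the unit sphere by at most $7^d$ balls of radius $1/3$, and consider the corresponding cones with vertex $y$. If $x,x'$ lie in one cone and $0<r'=\|x'-y\|\le r=\|x-y\|$, then $\|x-x'\|\le r-r'+2r'/3<r$.

Let $E$ be the set of $x\neq y$ in that cone for which the open ball about $x$ of radius $\|x-y\|$ has mass at most $t$. Then $\mu\{E\cap B(y,\|x-y\|)\}\le t$ for each $x\in E$, and so $\mu(E)\le t$. The pairs $(y,z)$ with $U(y,y,z)=z\mu\{y\}\le t$ also have measure at most $t$.

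Hence $\{(x,z):U(x,y,z)\le t\}$ has measure at most $(7^d+1)t$. The claim follows by integrating over the level sets of the nonincreasing function $u\mapsto\max_{[u,1]}K_v$.

*Step 3: a matching design.* Let $a\in(0,1]$ and $b<S(v,a)$. We construct a measure $\nu$ on $\{te:0\le t\le1\}$, of mass at most $a$ and with an atom at $0$, such that
$$
D_v(0)>b\quad\text{for every design that agrees with }\nu\text{ on }B(0,2).\tag{A.3}
$$
Take $a'<a$ and $s_j=ja'/N$. Let $t_0=0$, and for $j=1,\dots,N$ let $t_j$ be the smallest maximiser of $K_v$ on $[s_j,a']$. Then $t_j\ge s_j$, the $t_j$ are nondecreasing, and $K_v(t_1)\ge\dots\ge K_v(t_N)$. Summation by parts gives
$$
\sum_j(t_j-t_{j-1})K_v(t_j)\ge\sum_j(s_j-s_{j-1})\max_{[s_j,a']}K_v .
$$
The right side exceeds $b$ when $a'$ is close to $a$ and $N$ is large.

Let $\nu$ put mass $t_j-t_{j-1}$ at $x_j=3^{j-N}e$, and mass $\varepsilon<a-a'$ at $0$. The atoms strictly closer than $0$ to $x_j$ are $x_1,\dots,x_j$, so $U(x_j,0,z)=t_j+z\varepsilon$. Since $K_v$ is continuous, (A.3) holds for small $\varepsilon$. Taking $a=1$ and $f=\mathbb 1_{\{0\}}$ shows that $C_n\ge S(v)$.

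*Step 4: we show that $\Omega(v)/520\le S(v)\le54\,\Omega(v)$.* Stirling's formula gives $\mathbb P\{\mathrm{Bin}(N,u)=j\}\le\{N/(2\pi j(N-j))\}^{1/2}$ for $0<j<N$. Hence $p_i(u)\le1/\rho_i$, and $|I|\max_{i\in I}p_i(u)\le12$ for every block.

The sequence $p_i(u)$ is unimodal in $i$; fix a block containing a mode. If $I$ is neither this block nor adjacent to it, let $I'$ be the next block towards the mode. Then $\max_Ip_i\le\min_{I'}p_i$, and $|I|\le17|I'|$ by (2.1). The map $I\mapsto I'$ is injective, so
$$
\sum_I|I|\max_{i\in I}p_i(u)\le36+17=53 .\tag{A.4}
$$

Write $v=\int_0^\infty v^s\,ds$, where $v_i^s=(v_i/\bar v_i)\mathbb 1\{\bar v_i>s\}$. Let $k(s)$ be the largest $i$ with $\bar v_i>s$, or zero if there is none. By (A.4), $K_{v^s}\le53n$. Moreover, $K_{v^s}$ has integral at most $k(s)$, and is nonincreasing on $[k(s)/n,1]$ because $p_i$ is nonincreasing on $[i/n,1]$. Thus $S(v^s)\le54k(s)$, and
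$$
S(v)\le54\int_0^\infty k(s)\,ds=54\,\Omega(v).
$$

For the lower bound, associate with each block the interval
$$
J_I=\{u\in[0,1]:\operatorname{dist}((n+1)u,I)\le2|I|,\ u\ge\min I/(4n)\}.
$$
The variable $(n+1)U_{(i)}$ has mean $i$ and variance at most $\rho_i^2$. Also, Markov's inequality for the number of $U_l$ below $i/(4n)$ gives $\mathbb P\{U_{(i)}<i/(4n)\}\le1/4$. Using Chebyshev's inequality, we deduce that for $i\in I$,
$$
\mathbb P(U_{(i)}\in J_I)\ge\frac12,\qquad|J_I|\le\frac{5|I|}n,\qquad\min J_I\ge\frac i{52n}.\tag{A.5}
$$
By (A.1), $\int_{J_I}K_v\ge|I|\bar v_I/2$, so $\max_{J_I}K_v\ge n\bar v_I/10$. Consequently $\max_{[u,1]}K_v\ge(n/10)\max_{j\ge i}\bar v_j$ whenever $u\le i/(52n)$. Integrating gives $S(v)\ge\Omega(v)/520$. ∎

From now on, $K_n$, $D_n$ and $S_n$ refer to $v_i=|w_{ni}|$.

### Proof of Theorem 2

Clearly (a) implies (b). Step 1 shows that (c) implies (a), and steps 2–4 show that (b) implies (c).

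*Step 1: sufficiency.* By (W.3), $B=\sup_nS_n$ is finite. Thus $\sum_i|w_{ni}|\le B$ and $K_n(u)\le B/u$. Jensen's inequality gives $\mathbb E|\hat m_n(X)|^p\le B^{p-1}C_n\mathbb E|Y|^p$. By Theorem 1, the linear maps $Y\mapsto\hat m_n(X)-m(X)$ are therefore uniformly bounded on $L^p$.

By density, we may assume that $Y$ is bounded and $m$ is bounded and continuous. It then suffices to prove convergence in probability given $X=x$, for $x$ in the support of $\mu$.

Put $G(u)=\mathbb E(Y_1\mid U_1=u)-m(x)$. This function is bounded, and has a version tending to zero as $u\downarrow0$, because a small value of $U_1$ forces $X_1$ to be near $x$. Given $U_1,\dots,U_n$, the variance of $\hat m_n(x)$ is $O(B\max_i|w_{ni}|)=o(1)$. Since $\sum_iw_{ni}\to1$, it remains to show that $\sum_iw_{ni}G(U_{(i)})\to0$ in probability.

Given $\varepsilon>0$, choose $a$ with $|G|\le\varepsilon$ on $(0,a)$. Then choose $H\in C^1[0,1]$, vanishing on $[0,a]$, with $\int_a^1|G-H|\le a\varepsilon$. By (A.1),
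$$
\mathbb E\sum_i|w_{ni}|\,|G-H|(U_{(i)})=\int_0^1K_n|G-H|\le2B\varepsilon .
$$
As $\max_i|U_{(i)}-i/n|\to0$ in probability, we may replace $H(U_{(i)})$ by $H(i/n)$. Finally,
$$
\sum_iw_{ni}H(i/n)=\int_0^1H'(t)\sum_{i>tn}w_{ni}\,dt\to0
$$
by (W.2) and dominated convergence.

*Step 2: under* (b), *$\sup_n\|D_n\|_{L^\infty(\mu)}<\infty$ for each design.* Let $V$ be uniform on $[0,1]$ and independent of $X$. Let $T_ng$ be the value of $\hat m_n(X)$ for the response $Y=g(X,V)$. Each $T_n$ is a bounded operator between $L^1$ spaces, and (b) gives $\sup_n\|T_ng\|_1<\infty$ for each $g$. By the uniform boundedness principle, $\sup_n\|T_n\|<\infty$.

Take $g(x,t)=\varepsilon^{-1}f(x)\mathbb 1\{t<\varepsilon\}$ with $f\ge0$ integrable. Restricting to the event that exactly one $V_l$ is below $\varepsilon$, we find
$$
\|T_n\|\,\mathbb Ef(X)\ge\|T_ng\|_1\ge(1-\varepsilon)^{n-1}\,\mathbb E\sum_i|w_{ni}|f(X_{(i)}).
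$$
Let $\varepsilon\downarrow0$ and apply (A.2).

*Step 3: necessity of* (W.3). Suppose that $S_n$ is unbounded. We find a single design contradicting step 2.

First suppose that $\max_{[a,1]}K_n$ is unbounded for some $a\in(0,1)$. Let $\mu$ have mass $a$ at $0$, with the rest uniform on the segment from $e$ to $2e$. Then $D_n((1+t)e)\ge aK_n(a+(1-a)t)$ for $t\in[0,1]$, so $\|D_n\|_\infty$ is unbounded.

Otherwise, since $S_n\le S_n(a)+\max_{[a,1]}K_n$, the sequence $S_n(a)$ is unbounded for every $a$. Choose $n_k$ with $S_{n_k}(2^{-k})>k$, and let $\nu_k$ be the measure in (A.3) for $a=2^{-k}$ and $b=k$. Translate $\nu_k$ by $5ke$, sum over $k\ge1$, and put the remaining mass at $0$. For this design, $\|D_{n_k}\|_\infty>k$.

*Step 4: necessity of* (W.1) *and* (W.2). If $X=0$ and $Y$ is a symmetric random sign, then $\mathbb E|\hat m_n(X)|\ge\max_i|w_{ni}|$. This gives (W.1).

Next let $X=0$ with probability $t$ and $X=e$ otherwise, and let $Y=\mathbb 1\{X=0\}$. Consistency gives $\sum_{i\le N}w_{ni}\to1$ in probability, where $N\sim\mathrm{Bin}(n,t)$. Since $\bar w_{ni}\le\Omega_n/i$, any $L$ consecutive ranks above $tn/2$ carry absolute weight at most $2\Omega_n(L+24\sqrt n)/(tn)$. We may therefore replace $N$ by $tn$, which gives (W.2). ∎

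### Bounded responses

The remaining proofs concern probability weights. We use the standard fact that the excess risk of $\hat C_n$ over the Bayes classifier $C^*$ equals $\mathbb E[|2m(X)-1|\mathbb 1\{\hat C_n(X)\ne C^*(X)\}]$, and is at most $2\mathbb E|\hat m_n(X)-m(X)|$ [Devroye, Györfi and Lugosi (1996), Theorem 2.2].

**Lemma 7.** *For a fixed design, the following are equivalent:*

(i) *$\hat C_n$ is consistent for every conditional law of the labels;*

(ii) (W.1) *holds and, for every Borel set $A$,*
$$
\Delta_n(A):=\mathbb E\Big\{\mathbb 1_{A^c}(X)\sum_iw_{ni}\mathbb 1_A(X_{(i)})\Big\}\to0;
$$

(iii) *$\mathbb E|\hat m_n(X)-m(X)|\to0$ for every bounded response.*

*They hold if* (W.1) *and* (W.2) *hold and, for every $\varepsilon>0$, there is a $C_\varepsilon$ such that*
$$
\limsup_n\mathbb E\sum_iw_{ni}h(X_{(i)})\le\varepsilon+C_\varepsilon\int h\,d\mu\quad\text{for all Borel }h:\mathbb R^d\to[0,1].\tag{A.6}
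$$

*Proof.* Assume (i), and suppose that $\max_iw_{ni}\ge\varepsilon$ infinitely often. Take $m\equiv1/2+\delta$ with $0<\delta\le1/4$, and put $T=\hat m_n(X)-m(X)$ and $\sigma^2=\sum_iw_{ni}^2$. Then $\mathbb ET=0$, $\mathbb ET^2\ge3\sigma^2/16$ and $\mathbb ET^4\le3\sigma^4$. Hölder's inequality gives $\mathbb ET^-=\mathbb E|T|/2\ge2c\sigma$ for an absolute constant $c$. The Paley–Zygmund inequality then gives $\mathbb P(T<-c\sigma)\ge c^2$. Choosing $\delta\le c\varepsilon$ contradicts (i), so (W.1) holds.

Next suppose that $\Delta_n(A)\ge\varepsilon$ infinitely often, and take $m=(1/2+\varepsilon/8)\mathbb 1_{A^c}$. With probability at least $\varepsilon/2$, we have $X\notin A$ while the neighbours in $A$ carry weight at least $\varepsilon/2$. On this event, given the features, $\hat m_n(X)$ has mean at most $1/2-\varepsilon/8$ and variance $o(1)$. This again contradicts (i), and so (ii) holds.

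Assume (ii). Applying it to $A$ and $A^c$ shows that
$$
\mathbb E\sum_iw_{ni}|g(X_{(i)})-g(X)|\to0\tag{A.7}
$$
for $g=\mathbb 1_A$, and hence for every bounded Borel $g$. Together with (W.1), this gives (iii), which in turn implies (i).

For the last assertion, (W.2) and the law of large numbers give
$$
\mathbb E\sum_iw_{ni}\mathbb 1\{\|X_{(i)}-X\|>r\}\to0\quad\text{for every }r>0.\tag{A.8}
$$
Thus (A.7) holds for uniformly continuous $g$ with values in $[0,1]$. Approximate $\mathbb 1_A$ in $L^1(\mu)$ by such $g$, and apply (A.6) to $h=|g-\mathbb 1_A|$. This gives (ii). ∎

### Proof of Theorem 3

Necessity of (W.4) will follow from one design, for which $D_n$ can be computed exactly. For sufficiency, we truncate the weights so that Theorem 1 applies.

*Step 1: necessity of* (W.1) *and* (W.2). Universal $L^p$-consistency implies universal consistency of $\hat C_n$, and Lemma 7 then gives (W.1). Let $\mu$ spread masses $t$ and $1-t$ uniformly over $B(0,1)$ and $A=B(5e,1)$. If $X\notin A$, every neighbour beyond a $\mathrm{Bin}(n,t)$ rank lies in $A$. So $\Delta_n(A)\to0$ forces $\sum_{i>2tn}w_{ni}\to0$, which gives (W.2).

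*Step 2: the Cantor design.* Let $X=e\sum_{l\ge1}\xi_l4^{-l}$, where the $\xi_l$ are independent fair bits. If the digits of $x$ and $y$ first differ in position $l$, then $\|x-y\|\in[\frac23,\frac43]4^{-l}$. These ranges are disjoint for different $l$.

The points first differing from $x$ in position $l$ have mass $2^{-l}$. They all lie on one side of $x$, and that side is determined by their $l$th digit. It follows that $U(x,y,z)=u_l(y)$ depends only on $l$ and $y$, and that $u_l(X)$ is uniform on $[2^{-l},2^{1-l}]$. In particular,
$$
D_n(y)=\sum_{l\ge1}2^{-l}K_n(u_l(y)).\tag{A.9}
$$

*Step 3: necessity of* (W.4)($\infty$). Suppose that it fails. There is then an $\varepsilon>0$ such that, for any sequence $M_k$, we can find $n_k\uparrow\infty$ for which the blocks with $\bar w_I\max I>M_k$ carry weight at least $\varepsilon$. Let $R_k$ be the union of their intervals $J_I$. By (A.5),
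$$
\int_{R_k}K_{n_k}\ge\frac\varepsilon2,\qquad\int_{R_k}\frac{du}u\le260\sum\frac{|I|}{\max I}\le\frac{260}{M_k},
$$
where the sum is over those blocks.

Let $A$ be the set of $y$ such that $u_l(y)\in R_k$ for some $l$ and $k$. Then $\mu(A)\le2\sum_k\int_{R_k}du/u$, which is at most $1/2$ if $M_k$ grows fast enough. Almost surely, every neighbour with $U_{(i)}\in R_k$ lies in $A$. Hence $\Delta_{n_k}(A)\ge\varepsilon/4$ by (A.1), and Lemma 7 completes the proof of (a).

*Step 4: necessity of* (W.4)($p$). Put $q=p/(p-1)$, and use the Cantor design with $Y=f(X)$. The uniform boundedness principle gives $\int fD_n\,d\mu\le\|\hat m_n(X)\|_p\le C\|f\|_p$, so $\|D_n\|_q\le C$. By (A.9),
$$
\int D_n^q\,d\mu\ge\sum_l2^{-lq}\,\mathbb EK_n(u_l(X))^q\ge2^{1-q}\int_0^1u^{q-1}K_n(u)^q\,du .
$$
On the other hand, $|I|\bar w_I\le2\int_{J_I}K_n$. So Hölder's inequality and (A.5) give
$$
\sum_{i\in I}i^{q-1}\bar w_{ni}^q\le C\int_{J_I}u^{q-1}K_n(u)^q\,du .
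$$

Summing over blocks proves (b), provided the $J_I$ have bounded overlap. To check this, suppose that $J_I$ meets $J_{I'}$ and $|I'|\le|I|$. The two blocks are at distance at most $4|I|$, so (2.1) gives $|I|^2/144\le|I'|^2+4|I|$, and hence $|I'|\ge c|I|$. The blocks whose intervals contain a given $u$ thus have comparable lengths, and lie within a bounded multiple of that length from $(n+1)u$. Being disjoint, they are bounded in number.

*Step 5: sufficiency.* Fix $M\ge1$. For $i$ in the block $I$, put
$$
a_i=\max(1,\bar w_I\max I/M),\qquad v_i=w_{ni}/a_i,
$$
so that $\bar v_I=\min(\bar w_I,M/\max I)$. By (W.5), the blocks can be divided into at most $2J$ runs on which $\bar w_I$ is monotone. On each run $\bar v_I$ is unimodal. If its mode is at $I_0$, the run contributes to $\Omega(v)$ at most $\bar v_{I_0}\max I_0\le M$ plus its own total weight. Hence $\Omega(v)\le2JM+1$, and Theorem 1 gives
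$$
\mathbb E\sum_iv_if(X_{(i)})\le C(2JM+1)\,\mathbb Ef(X).\tag{A.10}
$$

We also have $\sum_i(w_{ni}-v_i)\le\sum_i\bar w_{ni}\mathbb 1\{13i\bar w_{ni}>M\}$. Under (W.4)($\infty$), this and (A.10) give (A.6), so $\hat C_n$ is universally consistent.

Under (W.4)($p$), take $M=1$. By Hölder's inequality,
$$
|\hat m_n(X)|^p\le\Big(\sum_iw_{ni}a_i^{1/(p-1)}\Big)^{p-1}\sum_iv_i|Y_{(i)}|^p .
$$
The first factor is bounded, so (A.10) gives $\mathbb E|\hat m_n(X)|^p\le C\,\mathbb E|Y|^p$. It therefore suffices to treat bounded responses. These are covered by Lemma 7, since (W.4)($p$) implies (W.4)($\infty$). ∎

### Proof of Corollary 4

Conditions (W.1) and (W.2) hold in all three cases. Let $H_n$ be the sum of $1/i$ over the ranks with $\bar w_{ni}>0$. Since $\sum_i\bar w_{ni}\mathbb 1\{i\bar w_{ni}\le M\}\le MH_n$, condition (W.4)($\infty$) fails if $H_n\to0$ along a subsequence. For (a) and (b), by Theorems 2 and 3(a), it therefore suffices to bound $\Omega_n$ and $H_n$.

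In (a), we have $\bar w_{ni}\le1/k$, with $\bar w_{ni}=0$ beyond rank $13(k+\ell)$. The blocks used contain at most $k+24\sqrt{k+\ell}$ ranks, each exceeding $\ell/13$. So $\Omega_n\le13(1+\ell/k)$, while $H_n\to0$ if $\ell/k\to\infty$.

In (b), a block contains at most $|I|/r+1$ multiples of $r$. For large $n$ we thus have $\bar w_{ni}\le1/(kr)+1/(k\sqrt i)$, with $\bar w_{ni}=0$ beyond rank $13kr$. Hence $\Omega_n\le C(1+\sqrt{r/k})$. The block containing $jr$ contributes at most $C/\sqrt{jr}$ to $H_n$, so $H_n\le C\sqrt{k/r}$.

In (c), condition (W.5) holds. The block containing $k$ has length of order $\sqrt k$, and the additional weight contributes a term of order $k^{-\alpha-1/2}$ to its average. All other contributions to $\bar w_{ni}$ are at most $1/k$, and vanish beyond rank $13k$. So (W.3) holds exactly when $k^{1/2-\alpha}$ is bounded, and (W.4)($p$) exactly when $k^{-\alpha+(1/2-\alpha)/(p-1)}$ is bounded. Both conditions read $2\alpha p\ge1$, with $p=1$ in the first. Taking $p$ large gives the claim about $\hat C_n$. ∎

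### Proof of Theorem 5

Necessity follows from step 1 of the proof of Theorem 3, where the design has a density. For sufficiency, let $\mu$ have density $f$. We verify (A.6) by pairing each neighbour with a roughly opposite point on the same sphere about $X$.

*Step 1: an integral inequality.* Let $\sigma$ be the finite measure on the unit sphere $\Sigma$ for which $dv=r^{d-1}dr\,\sigma(d\omega)$ when $v=r\omega$. Put $\kappa(\theta,\omega)=\mathbb 1\{\|\theta+\omega\|\le1/2\}$. By compactness, $c_0=\inf_\omega\int\kappa(\theta,\omega)\,\sigma(d\theta)>0$. For Borel $g\ge0$, define
$$
Q(g)=\int g(x+r\theta)\,f(x+r\omega)\,K_n\big(\mu(B(x,r))\big)\,\kappa(\theta,\omega)\,r^{d-1}\,dr\,\sigma(d\omega)\,\sigma(d\theta)\,dx .
$$
We claim that
$$
Q(g)\le\sigma(\Sigma)\int g(z)\,dz.\tag{A.11}
$$

Substitute $z=x+r\theta$, and fix $z$ and $\theta$. The balls $B(z-r\theta,r)$ increase with $r$. Let $\phi(r)$ be their mass, and let $\tau(y)\in[0,\infty]$ be the first $r$ at which they contain $y$. It suffices to show that
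$$
\int_Vf(z+\Psi(v))\,K_n(\phi(\|v\|))\,dv\le1,\tag{A.12}
$$
where $\Psi(v)=v-\|v\|\theta$ and $V=\{v\ne0:\kappa(\theta,v/\|v\|)=1\}$.

Remove from $V$ the null set where the norm is not differentiable. At $v=r\omega\in V$, its derivative $\Lambda$ has norm one and $\Lambda(\omega)=1$, so $\Lambda(\theta)\le-1/2$. The Jacobian of $\Psi$ is therefore $1-\Lambda(\theta)\ge1$.

For $y=z+\Psi(v)$, the nonincreasing function $t\mapsto\|y-z+t\theta\|-t$ vanishes at $t=\|v\|$ with negative derivative. Hence $\tau(y)=\|v\|$, which also shows that $\Psi$ is injective on $V$. By the change of variables formula for Lipschitz maps, the left side of (A.12) is at most $\int_{\{\tau<\infty\}}K_n(\phi(\tau))\,d\mu$. Now $\phi$ is the distribution function of $\tau$ under $\mu$, and is continuous because spheres are null. So this integral is at most $\int_0^1K_n=1$.

*Step 2: proof of* (A.6). Given $\varepsilon>0$, choose $M$ and a compact set $\Gamma\subseteq\{1/M\le f\le M\}$ with $\mu(\Gamma^c)<\varepsilon$. For $r_0>0$, let $\Gamma'$ be the set of points outside $\Gamma$ and within distance $r_0$ of it. If $x\in\Gamma$ and $r\le r_0$, then for every $\omega$,
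$$
f(x)\le\frac M{c_0}\int\{Mf(x+r\theta)+\mathbb 1_{\Gamma'}(x+r\theta)\}\,\kappa(\theta,\omega)\,\sigma(d\theta).
$$
Insert this in (A.1), and use the symmetry of $\kappa$. The part of $\mathbb E\sum_iw_{ni}h(X_{(i)})$ with $X\in\Gamma$ and $\|X_{(i)}-X\|\le r_0$ is then at most
$$
\frac M{c_0}\{MQ(hf)+Q(\mathbb 1_{\Gamma'})\}\le CM^2\int h\,d\mu+CM\operatorname{vol}(\Gamma'),
$$
by (A.11). By (A.8), the remaining part is at most $\varepsilon+o(1)$. Since $\operatorname{vol}(\Gamma')\to0$ as $r_0\downarrow0$, we obtain (A.6). ∎

### Proof of Theorem 6

*Step 1: the weights.* The construction proceeds in stages $k=1,2,\dots$, starting from $L_1=0$. At stage $k$, put
$$
\delta=2^{-k-2},\qquad N=k^2/\delta^2,\qquad b=N+2k+2,\qquad L_{k+1}=L_k+2Nb+k+2 .
$$
For $j=1,\dots,N$, let $l_j=L_k+(2j-1)b$ and $t_j=2^{-l_j}$. Divide $[t_j,2t_j)$ into $2^{N-j}$ equal intervals, and let $R_j$ consist of the first fraction $\delta$ of each. Define the probability density
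$$
\psi_k=\frac1N\sum_{j=1}^N\frac{\mathbb 1_{R_j}}{\delta t_j}.
$$

If $w_{ni}=\int_{(i-1)/n}^{i/n}\psi_k$, then $K_n\le\max\psi_k$. By the law of large numbers, $K_n\to\psi_k$ at the continuity points of $\psi_k$ as $n\to\infty$. We can thus choose $n_1<n_2<\cdots$ so that these weights satisfy
$$
\max_iw_{ni}\le1/k,\qquad\int_0^1|K_n-\psi_k|\le1/k\qquad(n\ge n_k).\tag{A.13}
$$
Use them for $n_k\le n<n_{k+1}$, and use any probability weights for $n<n_1$.

*Step 2: consistency on the line.* Fix a design on $\mathbb R$ and a Borel set $A$, and let $g_x(u)=\mathbb P(X_1\in A\mid X=x,U_1=u)$. By Lemma 7, (A.1) and (A.13), it suffices to prove that
$$
\int_{A^c}\int_0^1\psi_k(u)g_x(u)\,du\,\mu(dx)\to0\quad\text{as }k\to\infty.\tag{A.14}
$$
If $x\notin A$ is an atom, then $g_x(u)=0$ for $u<\mu\{x\}$. The contribution of the atoms therefore tends to zero.

Let $F$ be the distribution function of $\mu$, and put $G=\mathbb 1_A\circ F^{-1}$ on $(0,1)$, with $G=0$ elsewhere. Write $x=F^{-1}(s)$. If $x$ is not an atom, then $s=F(x)$, and the intervals
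$$
E(u)=[\,s-\mathbb P(U_1\le u,X_1<x),\ s+\mathbb P(U_1\le u,X_1>x)\,]
$$
are nested and have length $u$. The event $\{U_1\le u\}$ selects an open interval centred at $x$, together with a fraction of any atoms at its ends. Hence $\int_0^ug_x=\int_{E(u)}G$.

It follows that the average of $g_x$ over $R_j$ equals the average of $G$ over a set $E_j(s)\subseteq[s-2t_j,s+2t_j]$. This set has measure $\delta t_j$ and is a union of at most $2^N$ intervals.

For $j=0,\dots,N$, let $G_j$ be the average of $G$ over the dyadic intervals of length $2^{-L_k-2jb}$. We bound the averages over $E_j(s)$ of the three terms in
$$
G=(G-G_j)+(G_j-G_{j-1})+G_{j-1}.
$$

The integral of $G-G_j$ over any interval is at most $2\cdot2^{-b}t_j$ in absolute value. So the first average is at most $2^{N+1-b}/\delta=2^{1-k}$.

The second average is at most $(\delta t_j)^{-1}\int_{s-2t_j}^{s+2t_j}|G_j-G_{j-1}|$. Its integral over $s$ is at most $4\delta^{-1}\|G_j-G_{j-1}\|_2$. Martingale differences are orthogonal, so $\sum_j\|G_j-G_{j-1}\|_2^2\le1$. After averaging over $j$, this term contributes at most $4/(\delta\sqrt N)=4/k$.

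The third average equals $G_{j-1}(s)$ unless $s$ is within $2t_j$ of a multiple of $2^bt_j$. The exceptional $s$ have measure at most $2^{2-b}$.

Since $G(s)=0$ when $x\notin A$, the nonatomic part of (A.14) is at most
$$
2^{1-k}+4/k+2^{2-b}+\max_{0\le j\le N}\|G_j-G\|_1 .
$$
This tends to zero by martingale convergence, because $L_k\to\infty$.

*Step 3: a design in dimension $d\ge2$.* Choose a unit vector $e_1$ at which the norm is differentiable, and a unit vector $e_2$ annihilated by the derivative. Then $\|se_1+te_2\|-|s|\to0$ as $|s|\to\infty$, uniformly for bounded $t$.

Assign the positions $L_k+1,\dots,L_{k+1}$ to stage $k$, and call the last $k+2$ of them *markers*. Put $e(l)=e_1$ if $l$ is a marker or one of the $l_j$, and $e(l)=e_2$ otherwise. Let
$$
X=\sum_{l\ge1}\xi_l\lambda_le(l),
$$
with independent fair bits $\xi_l$. We require the lengths to satisfy $0<\lambda_{l+1}\le\lambda_l/10$. At each stage, writing $\tau=\lambda_{L_{k+1}}$, we also require that for every $j$,
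$$
\big|\|se_1+te_2\|-|s|\big|\le\tau/10\quad\text{if }|s|\ge\lambda_{l_j}/2\text{ and }|t|\le2\lambda_{l_j+1}.\tag{A.15}
$$
To arrange this, choose the lengths of a stage from last to first, each sufficiently large. Then rescale the whole stage to fit below the preceding one; (A.15) is invariant under scaling.

Let $A$ be the set of points whose markers are all equal at some stage. Then $\mu(A)\le\sum_k2^{-k-1}=1/2$. Take $Y=\mathbb 1_A(X)$, so that the Bayes risk is zero.

*Step 4: inconsistency.* Fix $x$ in the support. If $y$ first differs from $x$ in position $l$, then $\|y-x\|\in[\frac89,\frac{10}9]\lambda_l$, and these ranges are disjoint. So the points first differing from $x$ in position $l_j$ occupy the values $U\in[t_j,2t_j]$.

Let $H$ consist of $l_{j+1},\dots,l_N$ and the markers of stage $k$. Suppose that $\xi_{l_j}(x)=0$. Later stages change $y-x$ by at most $\tau/9$ in norm, so (A.15) shows that for these points
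$$
\Big|\|y-x\|-c(x)-\sum_{l\in H}\xi_l(y)\lambda_l\Big|<\frac\tau4,
$$
where $c(x)$ does not depend on $y$.

The sums belonging to different strings $(\xi_l)_{l\in H}$ are ordered lexicographically, and differ by at least $8\tau/9$. These strings are equally likely, so they occupy equal consecutive subintervals of $[t_j,2t_j]$ in lexicographic order. Up to null sets, $U\in R_j$ therefore holds exactly when all the markers of $y$ at stage $k$ are zero. If $\xi_{l_j}(x)=1$, the order is reversed and the markers are all one. In both cases $y\in A$.

By (A.1) and (A.13), $\mathbb E\hat m_n(x)\ge\int_{\bigcup_jR_j}K_n\ge1-1/k$ for $n_k\le n<n_{k+1}$. Hence $\hat m_n(X)\to1$ in probability, and the probability of error tends to $\mu(A^c)\ge1/2$. ∎

## References

Biau, G. and Devroye, L. (2015). *Lectures on the Nearest Neighbor Method*. Springer, Cham.

Cérou, F. and Guyader, A. (2006). Nearest neighbor classification in infinite dimension. *ESAIM Probab. Stat.* **10** 340–355.

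Collins, B., Kumari, S. and Pestov, V. G. (2020). Universal consistency of the $k$-NN rule in metric spaces and Nagata dimension. *ESAIM Probab. Stat.* **24** 914–934.

Demirkaya, E., Fan, Y., Gao, L., Lv, J., Vossler, P. and Wang, J. (2024). Optimal nonparametric inference with two-scale distributional nearest neighbors. *J. Amer. Statist. Assoc.* **119** 297–307.

Devroye, L. (1982). Necessary and sufficient conditions for the pointwise convergence of nearest neighbor regression function estimates. *Z. Wahrsch. Verw. Gebiete* **61** 467–481.

Devroye, L. and Györfi, L. (1985). *Nonparametric Density Estimation: The $L_1$ View*. Wiley, New York.

Devroye, L., Györfi, L. and Lugosi, G. (1996). *A Probabilistic Theory of Pattern Recognition*. Springer, New York.

Györfi, L., Pestov, V. G., Walk, H. and Weiss, R. (2026). On $k$-nearest-neighbor regression in metric spaces. arXiv:2610.41896.

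Li, G., Müller, M., Thabet, A. and Ghanem, B. (2019). DeepGCNs: Can GCNs go as deep as CNNs? In *Proceedings of the IEEE/CVF International Conference on Computer Vision*.

Royall, R. M. (1966). A class of nonparametric estimators of a smooth regression function. Ph.D. thesis, Stanford Univ.

Samworth, R. J. (2012). Optimal weighted nearest neighbour classifiers. *Ann. Statist.* **40** 2733–2763.

Stone, C. J. (1977). Consistent nonparametric regression (with discussion). *Ann. Statist.* **5** 595–645.
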